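\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbf{G}}
\newcommand{\F}{\mathbb{F}^*}
\newcommand{\one}{\mathbf{1}}

\title{Forest formulas for the Green's functions of arbitrary digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chung and Zeng expressed the Green's function $\G$ of a strongly connected digraph, that is, the Moore--Penrose inverse of its Laplacian, through spanning trees and $2$-forests. We remove the connectivity hypothesis. Our formula is a sum over pairs of rooted forests, each pair weighted by a determinant that records how their trees intersect. It extends to all minors of $\G$, to complex edge weights, and to arbitrary positive vertex normalizations.

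We then reduce the formula to lowest terms. For every digraph we find the least common denominator of the entries of $\G$ as functions of the edge weights, and we characterize the digraphs for which a single forest can replace a pair. As an application, every unweighted digraph on $n\ge2$ vertices satisfies
\[
|\G(u,v)|\le \frac{(n-1)!}{2},
\]
and exactly one digraph attains this bound. We also determine the maximum hitting time of a digraph on $n$ vertices.
\end{abstract}

\section{Introduction}\label{intro}

By the theorem of Kirchhoff \cite{K} and its all minors version \cite{Ch}, every minor of the Laplacian $L=D-A$ of a weighted digraph is a signed count of forests. No assumption on the digraph is needed. The aim of this paper is a theorem of the same generality for the Moore--Penrose inverse $L^+$, which, following \cite{CY,CZ}, we call the Green's function.

Forest formulas are known for the inverses of the nonsingular principal submatrices of $L$ (see the survey \cite{PT}), and Chebotarev and Agaev \cite{CA} gave one for the group inverse of $L$. For digraphs the group inverse usually differs from $L^+$. Agaev and Chebotarev \cite[Theorem 12]{AC} showed that $L^+=L^*(\bar J^*\bar J+LL^*)^{-1}$, where $\bar J$ is a normalized matrix of forest counts. This holds for all digraphs, but it leaves an $n\times n$ matrix to be inverted. Chung and Zeng \cite{CZ} obtained forest formulas for the entries of $L^+$ and of its normalized analogue when the digraph is strongly connected. Their proof relies on $\ker L$ being one-dimensional. More recent combinatorial formulas for pseudoinverses concern Hermitian matrices, such as signed Laplacians \cite{AAM} and complex signless Laplacians \cite{LMT}.

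We work with the following Green's functions.
\begin{itemize}
\item The combinatorial Green's function is $\G=L^+$.
\item For positive vertex weights $\mu,\nu$, viewed as diagonal matrices, we put
\[
\G_{\mu,\nu}=\mu^{-1/2}\big(\nu^{-1/2}L\mu^{-1/2}\big)^+\nu^{-1/2}.
\]
Thus $\G=\G_{1,1}$. If the digraph is strongly connected, with out-degrees $d_u$ and stationary distribution $\pi$, the normalized Green's function of \cite{CZ} is $\mathcal G=\mu^{1/2}\G_{\mu,\nu}\nu^{1/2}$ with $\mu_u=\pi_u$ and $\nu_u=d_u^2/\pi_u$.
\end{itemize}

A \emph{closed class} is a strongly connected component that no edge leaves. We write $\F_j$ for the set of rooted spanning forests with $j$ trees, $\omega(F)$ for the weight of a forest $F$, $r(T)$ for the root of a tree $T$, and $r(F)$ for the set of roots of $F$. If $w$ lies in a closed class $C$, then $\tau_w$ is the total weight of the trees that span $C$ and have root $w$. Section \ref{pre} has the full definitions.

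\begin{theorem}\label{main1}
Let $\Gamma$ be any digraph with positive edge weights, and let $k$ be its number of closed classes. Then
\[
\G(u,v)=\frac1\Delta
\sum_{\substack{F=T_0\cup\dots\cup T_k\in\F_{k+1}\\ F'=T'_1\cup\dots\cup T'_k\in\F_k\\ r(T_0)=v,\ r(T_i)=r(T'_i)}}
\omega(F)\omega(F')
\det\begin{pmatrix}
\one_{u\in T_0}&|T_0\cap T'_1|&\cdots&|T_0\cap T'_k|\\
\vdots&\vdots&&\vdots\\
\one_{u\in T_k}&|T_k\cap T'_1|&\cdots&|T_k\cap T'_k|
\end{pmatrix},
\]
where
\[
\Delta=\sum_{\substack{F=T_1\cup\dots\cup T_k\in\F_k\\ F'=T'_1\cup\dots\cup T'_k\in\F_k\\ r(T_i)=r(T'_i)}}
\omega(F)\omega(F')\det\big(|T_i\cap T'_j|\big)_{i,j=1}^k>0.
\]
In both sums each pair $(F,F')$ is counted once, whatever the numbering of its trees.
\end{theorem}

If $\Gamma$ is strongly connected, then $F'$ is a spanning tree, the determinant in the numerator is $|T_1|$ or $-|T_0|$, and $\Delta=n\sum_w\tau_w^2$. This is \cite[Theorem 1.1]{CZ}.

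Let $C_1,\dots,C_k$ be the closed classes and put $\sigma_i=\sum_{w\in C_i}\tau_w^2$. A \emph{transversal} is a set $W=\{w_1,\dots,w_k\}$ with $w_i\in C_i$.

\begin{corollary}\label{average}
Let $\Gamma_W$ be obtained from $\Gamma$ by deleting the out-edges of the vertices of $W$. Then $\G$ is the convex combination
\[
\G=\sum_{W\text{ transversal}}\frac{\tau_{w_1}^2\cdots\tau_{w_k}^2}{\sigma_1\cdots\sigma_k}\,L(\Gamma_W)^+ .
\]
\end{corollary}

Theorem \ref{main1} is a special case of a formula for all minors. Allow complex edge weights and let $k=\dim\ker L$. Let $U=(u_1,\dots,u_m)$ and $W=(v_1,\dots,v_m)$ be two lists of vertices, each without repetition. A \emph{$W$-pair} consists of forests
\[
F=T_1\cup\dots\cup T_{m+k}\in\F_{m+k},\qquad F'=T'_{m+1}\cup\dots\cup T'_{m+k}\in\F_k
\]
with $r(T_i)=v_i$ for $i\le m$ and $r(T_i)=r(T'_i)$ for $i>m$. Its \emph{intersection matrix} $M_U(F,F')$ has order $m+k$. The $(i,j)$ entry is $\one_{u_j\in T_i}$ if $j\le m$, and is $\sum_{z\in T_i\cap T'_j}\mu_z$ if $j>m$. Define
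\[
Z(U,W)=\sum_{W\text{-pairs }(F,F')}\omega(F)\,\overline{\omega(F')}\,\det M_U(F,F')\prod_{z\in r(F')}\nu_z .
\]

\begin{theorem}\label{main2}
For every digraph with complex edge weights and all positive $\mu,\nu$, we have $Z(\emptyset,\emptyset)>0$ and
\[
\det\big(\G_{\mu,\nu}(u_i,v_j)\big)_{i,j=1}^m=\frac{Z(U,W)}{Z(\emptyset,\emptyset)} .
\]
\end{theorem}

The formula for $\mathcal G$ in \cite[Theorem 1.4]{CZ} is an instance with $k=m=1$. The principal minors give the whole characteristic polynomial of $\G$, which extends the trace formula for undirected graphs in \cite[Corollary 1.3]{CZ}.

\begin{corollary}\label{charpoly}
In the setting of Theorem \ref{main1},
\[
\det(I+t\G)=\frac1\Delta\sum_{m\ge0}t^m\sum_{\substack{F\in\F_{m+k},\ F'\in\F_k\\ r(F')\subseteq r(F)}}\omega(F)\omega(F')\det\big(|T_a\cap T'_b|\big)_{a,b\in r(F')},
\]
where $T_a$ and $T'_a$ are the trees of $F$ and $F'$ with root $a$. If $\Gamma$ is strongly connected, this becomes
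\[
\det(I+t\G)=\frac1{n\sum_w\tau_w^2}\sum_{m\ge0}t^m\sum_{F\in\F_{m+1}}\omega(F)\sum_{a\in r(F)}|T_a|\,\tau_a .
\]
\end{corollary}

One may ask whether a smaller formula exists, for example one that sums over single forests, as the formula for the group inverse does. To answer this, fix $\Gamma$ and use Theorem \ref{main1} to regard the entries of $\G$ as rational functions of independent variables $\omega(e)$, with real coefficients. Call a vertex \emph{transient} if it lies in no closed class. A transient vertex $a$ is a \emph{fork} if there are two directed paths from $a$ to different closed classes that have only $a$ in common. Let $N$ be the set of transient vertices that are not forks, and let $\delta$ be the total weight of the rooted spanning forests with root set $V\setminus N$.

\begin{theorem}\label{main3}
Let $\Gamma$ be any digraph, and take $\mu=\nu=1$.
\begin{description}
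\item[(i)] Every $Z(U,W)$ is divisible by $\delta$, and $\Delta=\sigma_1\cdots\sigma_k\,\delta^2\,\Theta$, where $\Theta$ is a polynomial in the weights of the out-edges of the forks.
\item[(ii)] Up to a constant factor, the least common denominator of the entries of $\G$ is
\[
\Delta/\delta=\sigma_1\cdots\sigma_k\,\delta\,\Theta .
\]
\item[(iii)] If $|C_i|\ge2$, then $\sigma_i$ is irreducible over $\mathbb R$. If $\Gamma$ is weakly connected and $k\ge2$, then $\Theta$ is irreducible over $\mathbb R$.
\end{description}
\end{theorem}

\begin{corollary}\label{oneforest}
Let $\Gamma$ be weakly connected. The entries of $\G$ have a common denominator that is a linear combination of weights of forests if and only if $\Gamma$ has a sink that every vertex can reach.
\end{corollary}

The proof of (i) shows how to cancel $\delta$ in Theorem \ref{main1}: fix the out-edges of $N$ in the second forest $F'$ once and for all, and omit their weights. By (ii), no further common factor can be cancelled.

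Theorem \ref{main2} is a forest counterpart of the identity of Miao and Ben-Israel \cite{MB}, which expresses the minors of $M^+$ through the minors of an arbitrary matrix $M$. One could derive it from that identity and \cite{Ch}; we give a direct proof. Corollary \ref{average} is in the spirit of Berg's description of $M^+$ as an average of ordinary inverses \cite{Be}. Theorem \ref{main3} needs the structure of the digraph. The closest work we know is that of Mihal\'ak, Uzna\'nski and Yordanov \cite{MUY}, who factor arborescence enumerators, such as $\delta$, using strong components and dominators. Dominators also appear in our Lemma \ref{gate}.

Section \ref{pre} fixes notation and proves two lemmas on bordered determinants. Section \ref{proofs} proves the results above. In Section \ref{applications} we find the largest possible entry of $\G$ and the largest possible hitting time in an unweighted digraph on $n$ vertices.

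\section{Preliminaries}\label{pre}

Let $\Gamma=(V,E)$ be a digraph on $n$ vertices with no loops or repeated edges. Its Laplacian acts by
\[
(Lf)(a)=\sum_{(a,b)\in E}\omega(a,b)\big(f(a)-f(b)\big).
\]
A \emph{sink} is a vertex with no out-edge. We write $M^*$ for the conjugate transpose of $M$ and $e_a$ for the coordinate vector of $a$. For a list $U$ of vertices, $E_U$ is the matrix with columns $e_u$, $u\in U$. Sets are listed in a fixed order. We put $M_{U,W}=E_U^*ME_W$ and $\bar U=V\setminus U$.

A \emph{rooted spanning forest} is a spanning subdigraph with no directed cycle in which all out-degrees are at most one. Each of its trees has one vertex of out-degree zero, its \emph{root}. The weight $\omega(F)$ is the product of the weights of the edges of $F$. For $F=T_1\cup\dots\cup T_j$, let $J_F$ and $R_F$ be the $n\times j$ matrices whose $i$th columns are the indicator vector of $T_i$ and the vector $e_{r(T_i)}$, respectively.

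For $n\times j$ matrices $X$ and $Y$, define
\[
B(X,Y)=\det\begin{pmatrix}L&-Y\\X^*&0\end{pmatrix}.
\]
In particular, $B(E_P,E_W)=\pm\det L_{\bar W,\bar P}$. Both lemmas below allow complex weights. The first is a form of the all minors matrix tree theorem \cite{Ch}, which we prove in order to fix the signs.

\begin{lemma}\label{border}
$\displaystyle B(X,Y)=\sum_{F\in\F_j}\omega(F)\det(X^*J_F)\det(R_F^*Y)$.
\end{lemma}

\begin{proof}
The row of a vertex $a$ is the sum of $(0,-e_a^*Y)$ and the vectors $\omega(a,b)(e_a^*-e_b^*,0)$. Expand the determinant by linearity in these rows, so that each vertex chooses either the first vector or an out-edge. If more than $j$ vertices choose the first vector, their rows are dependent. If fewer than $j$ do, the last $j$ columns are dependent. If the chosen edges contain a directed cycle, the rows along it are dependent. The remaining terms correspond to the forests $F\in\F_j$.

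Let $L_F$ and $A_F$ be the unweighted Laplacian and adjacency matrix of $F$. Since $L_F+R_FR_F^*=I-A_F$, column operations show that the term of $F$ is
\[
\omega(F)\det\begin{pmatrix}L_F&-R_FR_F^*Y\\X^*&0\end{pmatrix}
=\omega(F)\det\begin{pmatrix}I-A_F&-R_F\\X^*&0\end{pmatrix}\det(R_F^*Y).
\]
The matrix $A_F$ is nilpotent and $(I-A_F)J_F=R_F$. By the Schur complement formula, the block determinant on the right is $\det(X^*J_F)$.
\end{proof}

Suppose that $\Gamma$ has $k$ closed classes. Each of them contains a root of every rooted spanning forest, so $\F_j$ is empty for $j<k$. Every vertex can reach a closed class, so every transversal is the root set of some forest. For positive weights, Lemma \ref{border} therefore gives the known equality $\dim\ker L=k$.

The second lemma is linear algebra. Computing a pseudoinverse by bordering goes back to Blattner \cite{Bl}.

\begin{lemma}\label{linear}
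Let $k=\dim\ker L$, and let the columns of $X_0$ and $Y_0$ be orthonormal bases of $\ker L$ and $\ker L^*$. There is a constant $c\ne0$ with the following properties.
\begin{description}
\item[(i)] $B(X,Y)=c\det(X^*X_0)\det(Y_0^*Y)$ for all $n\times k$ matrices $X,Y$.
\item[(ii)] If $|U|=|W|$, then $\det(\G_{\mu,\nu})_{U,W}=B([E_U,\mu X_0],[E_W,\nu Y_0])/B(\mu X_0,\nu Y_0)$.
\item[(iii)] If $|U|=|W|=n-k$, then $\det\G_{U,W}=\overline{\det L_{W,U}}/|c|^2$.
\end{description}
\end{lemma}

\begin{proof}
Take a singular value decomposition $L=Y_1\Sigma X_1^*$, with $\Sigma$ positive diagonal and with $[X_1,X_0]$ and $[Y_1,Y_0]$ unitary. In these bases the matrix defining $B(X,Y)$ is
\[
\begin{pmatrix}\Sigma&0&-Y_1^*Y\\0&0&-Y_0^*Y\\X^*X_1&X^*X_0&0\end{pmatrix}.
\]
This gives (i), with $|c|=\det\Sigma$. Part (iii) follows from $\G=X_1\Sigma^{-1}Y_1^*$.

For any matrix $M$, the vector $M^+z$ is the unique $h\perp\ker M$ with $Mh-z\in\ker M^*$. Applied to $M=\nu^{-1/2}L\mu^{-1/2}$, this says that $\G_{\mu,\nu}y$ is the unique $f$ with $X_0^*\mu f=0$ and $Lf-y\in\nu\ker L^*$. The matrix
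\[
K=\begin{pmatrix}L&-\nu Y_0\\X_0^*\mu&0\end{pmatrix}
\]
is invertible by (i), and so $\G_{\mu,\nu}$ is the upper left block of $K^{-1}$. Border $K$ by the rows $(E_U^*,0)$ and the columns $-(E_W^*,0)^*$, with a zero block in the corner. By the Schur complement formula the new determinant is $\det K\cdot\det(\G_{\mu,\nu})_{U,W}$. Permuting the border rows and columns simultaneously gives (ii).
\end{proof}

\section{Proof of main results}\label{proofs}

We begin with the formulas.

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Let $P$ and $P'$ be sets of $k$ vertices. Evaluate $B(E_P,E_{P'})$ by Lemma \ref{border} and by Lemma \ref{linear}(i), and take complex conjugates:
\begin{equation}\label{kernel}
\sum_{F'\in\F_k}\overline{\omega(F')}\det(J_{F'}^*E_P)\det(E_{P'}^*R_{F'})
=\bar c\,\det(X_0^*E_P)\det(E_{P'}^*Y_0).
\end{equation}
For $n\times k$ matrices $X,Y$, put $\Psi(X,Y)=B([E_U,\mu X],[E_W,\nu Y])$. This function is multilinear and alternating in the rows of $X^*$, and also in the columns of $Y$. It is therefore a linear combination of the functions $\det(X^*E_P)\det(E_{P'}^*Y)$. By \eqref{kernel} and then Lemma \ref{border},
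\begin{align*}
\bar c\,\Psi(X_0,Y_0)&=\sum_{F'\in\F_k}\overline{\omega(F')}\,\Psi(J_{F'},R_{F'})\\
&=\sum_{F'\in\F_k}\sum_{F\in\F_{m+k}}\omega(F)\overline{\omega(F')}
\det\big([E_U,\mu J_{F'}]^*J_F\big)\det\big(R_F^*[E_W,\nu R_{F'}]\big).
\end{align*}
The last determinant vanishes unless $r(F)$ is the disjoint union of $W$ and $r(F')$, that is, unless $(F,F')$ is a $W$-pair. In that case number the trees as in the definition of a $W$-pair. Then the last determinant is $\prod_{z\in r(F')}\nu_z$, and $[E_U,\mu J_{F'}]^*J_F$ is the transpose of $M_U(F,F')$. Hence
\[
Z(U,W)=\bar c\,B([E_U,\mu X_0],[E_W,\nu Y_0]).
\]
For $m=0$ this reads
\begin{equation}\label{positive}
Z(\emptyset,\emptyset)=|c|^2\det(X_0^*\mu X_0)\det(Y_0^*\nu Y_0)>0.
\end{equation}
Lemma \ref{linear}(ii) now gives Theorem \ref{main2}. Theorem \ref{main1} is the case of positive weights with $m=1$ and $\mu=\nu=1$.
\end{proof}

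\begin{proof}[Proof of Corollary \ref{charpoly}]
The coefficient of $t^m$ is the sum of the principal minors of order $m$. When $U=W$, the first $m$ columns of $M_U(F,F')$ are those of the identity matrix, so $\det M_U(F,F')$ is the determinant of the lower right $k\times k$ block. Summing over $U$ gives the first formula. If $\Gamma$ is strongly connected and $F'$ has root $a$, this block is the number $|T_a|$, and summing over such $F'$ gives the factor $\tau_a$.
\end{proof}

We next describe the forests in $\F_k$, where from now on $k$ is the number of closed classes. A \emph{routing of a set} of transient vertices is a choice of one out-edge at each of them that creates no directed cycle. A \emph{routing} is a routing of all transient vertices. The $i$th \emph{basin} of a routing $Q$ consists of $C_i$ and the vertices that $Q$ leads to $C_i$. Let $J_Q$ be the matrix whose columns are the indicator vectors of the $k$ basins.

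A forest in $\F_k$ is the same thing as a routing together with a rooted spanning tree of each $C_i$. The vertex sets of its trees are the basins. Thus the pairs with root set $W=\{w_1,\dots,w_k\}$ contribute
\begin{equation}\label{DeltaW}
\Delta_W=\tau_{w_1}^2\cdots\tau_{w_k}^2\sum_{Q,Q'}\omega(Q)\omega(Q')\det(J_Q^*J_{Q'})
\end{equation}
to $\Delta$, where $Q,Q'$ range over all routings.

\begin{proof}[Proof of Corollary \ref{average}]
Group the terms of both sums in Theorem \ref{main1} according to $W=r(F')$. The closed classes of $\Gamma_W$ are the $k$ sinks in $W$. Its forests are the forests of $\Gamma$ whose root sets contain $W$. So the terms belonging to $W$ are exactly those of the formula for $\Gamma_W$, and $\Delta\G=\sum_W\Delta_WL(\Gamma_W)^+$. The ratios $\Delta_W/\Delta$ are given by \eqref{DeltaW}.
\end{proof}

The proof of Theorem \ref{main3} takes four lemmas. Let $\Phi$ be the set of forks. The first lemma shows that the choices made on $N$ are independent of those made on $\Phi$.

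\begin{lemma}\label{gate}
There is a family $\mathcal Q$ of routings of $\Phi$ such that the routings are exactly the unions $Q_N\cup Q_\Phi$, where $Q_N$ is any routing of $N$ and $Q_\Phi\in\mathcal Q$. The basins depend only on $Q_\Phi$.
\end{lemma}

\begin{proof}
Contract each closed class to a sink, and let $x\in N$. Apply Menger's theorem, with $x$ deleted, to the out-neighbors of $x$ and the sinks. Two disjoint paths would make $x$ a fork. Hence some vertex $y\ne x$ lies on every path from $x$ to a sink. This vertex is closer to the set of sinks than $x$ is. Repeating the argument as long as $y\in N$, we obtain a fork or sink $g(x)$ that lies on every path, and hence on every walk, from $x$ to a sink.

Let $z$ be the first vertex outside $N$ on some path from $x$. Suppose $z\ne g(x)$. Then there is a path from $z$ to a sink that avoids $g(x)$: the trivial path if $z$ is a sink, and one of its two paths if $z$ is a fork. This yields a walk from $x$ to a sink avoiding $g(x)$, which is impossible. So every path from $x$ that leaves $N$ does so first at $g(x)$.

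Now take a routing $Q_N$ of $N$ and any choice $Q_\Phi$ of one out-edge at each fork. Starting from any vertex and following $Q_N\cup Q_\Phi$, we meet a sequence of forks and sinks that does not depend on $Q_N$. Whether this sequence ends at a sink, and at which sink, is therefore determined by $Q_\Phi$.
\end{proof}

The routings of $N$ have total weight $\delta$. For a set $P$ of $k$ vertices, define
\[
q_P=\sum_{Q_\Phi\in\mathcal Q}\omega(Q_\Phi)\det(E_P^*J_{Q_\Phi}),\qquad \Theta=\sum_Pq_P^2,
\]
where $J_{Q_\Phi}$ is the basin matrix determined by $Q_\Phi$. Let $\omega_a$ be the set of variables $\omega(a,b)$ with tail $a$. Each $q_P$ is a linear form in $\omega_a$ for every fork $a$.

\begin{proof}[Proof of Theorem \ref{main3}(i)]
Apart from the factor $\omega(F')$, a term of $Z(U,W)$ depends on $F'$ only through its roots and basins. By Lemma \ref{gate}, the sum over the out-edges of $N$ in $F'$ splits off as a factor $\delta$. By the same lemma and the Cauchy--Binet formula, the sum in \eqref{DeltaW} equals $\delta^2\Theta$. Summing over $W$ gives $\Delta=\sigma_1\cdots\sigma_k\delta^2\Theta$.
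\end{proof}

Lemmas \ref{border} and \ref{gate} also give the minors of $L$ of order $n-k$:
\begin{equation}\label{maxminor}
\det L_{\bar W,\bar P}=
\begin{cases}\pm\,\delta\,\tau_{w_1}\cdots\tau_{w_k}\,q_P&\text{if $W$ is a transversal},\\0&\text{otherwise}.\end{cases}
\end{equation}
In particular, the polynomial $\Delta$ is the sum of the squares of these minors.

An edge of $\Gamma$ \emph{crosses} a routing $Q$ if its ends lie in different basins. We will use the following fact:
\begin{equation}\label{forkcross}
\text{a vertex is a fork if and only if one of its out-edges crosses some routing.}
\end{equation}
Indeed, if $(a,b)$ crosses $Q$, then following $Q$ from $a$ and from $b$ gives the two required paths. Conversely, take the two paths of a fork, stopped when they reach a closed class, and delete the first edge of one of them. The remaining edges extend to a routing, by repeatedly attaching a new transient vertex to a vertex that is already routed or lies in a closed class. The deleted edge crosses this routing.

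\begin{lemma}\label{gcd}
The polynomials $q_P$ have greatest common divisor $1$. So do the polynomials $\tau_w$, $w\in C_i$, for each $i$. Consequently, the minors of $L$ of order $n-k$ have greatest common divisor $\delta$.
\end{lemma}

\begin{proof}
Suppose a nonconstant polynomial $f$ divides all $q_P$. Not all $q_P$ vanish, and a factor of a nonzero polynomial that is homogeneous in $\omega_a$ is itself homogeneous in $\omega_a$. Hence $f$ is a linear form in $\omega_a$ for some fork $a$. Choose a routing $Q$ crossed by an edge $(a,b)$, say with $a$ in the first basin and $b$ in the second. Give weight $x$ to the out-edge of $a$ in $Q$, weight $y$ to $(a,b)$, weight $1$ to the other edges of $Q$, and weight $0$ to all remaining edges. Two routings survive: $Q$, and the one obtained from it by switching $a$ to $(a,b)$. In the latter, $a$ lies in the second basin. For a transversal $\{w_1,\dots,w_k\}$ we get
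\[
q_{\{w_1,w_2,\dots,w_k\}}=\pm(x+y),\qquad q_{\{a,w_2,\dots,w_k\}}=\pm x.
\]
But $f$ becomes a linear form in $x,y$, possibly zero, and no such form divides both. This proves the first assertion.

The polynomial $\tau_w$ is nonzero and does not involve $\omega_w$. A common divisor of the $\tau_w$, $w\in C_i$, therefore involves no variable. The last assertion follows from \eqref{maxminor} and unique factorization.
\end{proof}

\begin{lemma}\label{squares}
Let $S$ be one of $\sigma_1,\dots,\sigma_k,\Theta$. No real irreducible factor of $S$ has degree exactly one in any variable. Consequently, for each vertex $a$, at most one irreducible factor of $S$, counted with multiplicity, involves $\omega_a$. In particular, $S$ is squarefree.
\end{lemma}

\begin{proof}
By Lemma \ref{gcd}, $S=\sum_jp_j^2$ for real polynomials $p_j$ with no common factor. Suppose $f=f_1x+f_0$ is an irreducible factor of $S$, where $f_1\ne0$ and $f_0,f_1$ do not involve the variable $x$. Substitute $x=-f_0/f_1$. We obtain a vanishing sum of squares of real rational functions, so every $p_j$ vanishes under this substitution. By Gauss's lemma $f$ divides every $p_j$, a contradiction. The other assertions follow because $S$ has total degree at most two in $\omega_a$.
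\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}(ii)]
Let $\mathcal D$ be the least common denominator. By (i), $\mathcal D$ divides $\Delta/\delta$. By Lemma \ref{linear}(iii) and \eqref{positive}, for $|U|=|W|=n-k$ we have
\[
\det\G_{U,W}=\frac{\det L_{W,U}}{\Delta}
\]
at all positive weights, and hence as rational functions. The left side becomes a polynomial when multiplied by $\mathcal D^{n-k}$. Thus $\Delta$ divides $\mathcal D^{n-k}\det L_{W,U}$ for all such $U,W$. By Lemma \ref{gcd}, $\Delta/\delta$ divides $\mathcal D^{n-k}$.

The polynomials $\sigma_1,\dots,\sigma_k,\delta,\Theta$ involve disjoint sets of variables. They are squarefree, by Lemma \ref{squares} and because $\delta$ has degree at most one in each variable. So their product $\Delta/\delta$ is squarefree, and it divides $\mathcal D$.
\end{proof}

For each fork $a$, the polynomial $\Theta$ is homogeneous of degree two in $\omega_a$. By Lemma \ref{squares}, exactly one of its irreducible factors involves $\omega_a$. We call this factor the \emph{color} of $a$.

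\begin{lemma}\label{color}
Suppose the edges $(a,b)$ and $(a',b')$ cross a routing $Q$, and some basin of $Q$ contains an end of each. Then $a$ and $a'$ have the same color.
\end{lemma}

\begin{proof}
We may assume $a\ne a'$. Extend $Q$ to a forest $F\in\F_k$, and let $(a,s)$ and $(a',s')$ be the out-edges of $a$ and $a'$ in $F$. Deleting these two edges leaves a forest $F^-$ with root set $r(F)\cup\{a,a'\}$. Give the edges $(a,s),(a,b),(a',s'),(a',b')$ real weights $x,y,x',y'$. Give weight $1$ to the edges of $F^-$ and weight $0$ to all other edges. Then $\delta=1$ and all $\sigma_i=1$, so $\Theta=\Delta$. The rows of $L$ indexed by $r(F)$ vanish. As $\Delta$ is the sum of the squared minors of order $n-k$, it is the Gram determinant of the other $n-k$ rows.

The rows coming from edges of $F^-$ are constant and independent. Their orthogonal complement is the space of functions that are constant on each tree of $F^-$. The projection of $e_z$ onto this space is $[z]=\one_T/|T|$, where $T$ is the tree of $F^-$ containing $z$. Hence $\Theta$ is a positive constant times
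\[
\varphi(\xi,\xi')=\|\xi\|^2\|\xi'\|^2-\langle\xi,\xi'\rangle^2,
\]
where
\[
\xi=x([a]-[s])+y([a]-[b]),\qquad \xi'=x'([a']-[s'])+y'([a']-[b']).
\]
The vertices $a,s,b$ lie in three different trees of $F^-$, because $F$ is acyclic and $(a,b)$ crosses $Q$. So $(x,y)\mapsto\xi$ is a linear isomorphism onto a plane $\mathcal P$. Likewise $\xi'$ ranges over a plane $\mathcal P'$.

We claim that the triples $\{[a],[s],[b]\}$ and $\{[a'],[s'],[b']\}$ intersect. If not, then the trees of $F^-$ containing $s,b,s',b'$ are rooted at neither $a$ nor $a'$. Each of these four vertices then lies in the same tree of $F^-$ as the root of its basin. Since $s,s'$ lie in the basins of $a,a'$, the hypothesis gives a common member of the triples after all.

Let $[z]$ be a common member. Choose another member $[z_1]$ of the first triple and another member $[z_2]$ of the second. Then
\[
\langle[z]-[z_1],[z]-[z_2]\rangle=\|[z]\|^2+\langle[z_1],[z_2]\rangle>0.
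\]
So there are unit vectors $\xi_1\in\mathcal P$ and $\xi_1'\in\mathcal P'$ that are not orthogonal. Choose unit vectors $\xi_2\in\mathcal P$ orthogonal to $\xi_1'$ and $\xi_2'\in\mathcal P'$ orthogonal to $\xi_1$. Then
\[
\varphi(\xi_1,\xi_1')\,\varphi(\xi_2,\xi_2')<1=\varphi(\xi_1,\xi_2')\,\varphi(\xi_2,\xi_1').
\]
If $a$ and $a'$ had different colors, $\varphi$ would be a function of $\xi$ times a function of $\xi'$, and these two products would be equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}(iii)]
Let $|C_i|\ge2$, so that $\sigma_i$ is not constant, and let $a\in C_i$. If $\sigma_i$ is reducible, then by Lemma \ref{squares} it has an irreducible factor $f$ that does not involve $\omega_a$. Setting $\omega_a=0$ shows that $f$ divides $\tau_a^2$, and hence $\tau_a$. Then $f$ has degree one in some variable, contrary to Lemma \ref{squares}.

Now let $\Gamma$ be weakly connected with $k\ge2$. For a routing $Q$, form the multigraph whose vertices are the basins and whose edges are the edges crossing $Q$. It is connected and has at least one edge. In particular forks exist, and $\Theta$ is not constant. By Lemma \ref{color}, adjacent edges of this multigraph have tails of the same color. So the tails of all edges crossing $Q$ have one color, which we call the color of $Q$.

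Suppose the routing $Q'$ is obtained from $Q$ by replacing one edge $(a,s)$ by $(a,b)$. The paths from $s$ and $b$ to the closed classes avoid $a$ and are the same in both routings. If they end in the same class, then $Q$ and $Q'$ have the same basins and the same crossing edges. Otherwise $(a,b)$ crosses $Q$ and $(a,s)$ crosses $Q'$. In both cases $Q$ and $Q'$ have the same color.

Any routing $Q$ can be changed into any other routing $Q'$ by such steps. To see this, give the transient vertices their edges in $Q'$ one at a time, in order of increasing distance to the closed classes along $Q'$. At each stage the treated vertices lead to a closed class and the untreated ones follow $Q$, so no cycle appears. Thus all routings have the same color. By \eqref{forkcross} all forks have the same color. Every irreducible factor of the squarefree polynomial $\Theta$ is the color of some fork, so $\Theta$ is irreducible.
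\end{proof}

\begin{proof}[Proof of Corollary \ref{oneforest}]
A linear combination of weights of forests has degree at most one in each variable. If it is a common denominator, the same is true of its divisor $\sigma_1\cdots\sigma_k\delta\Theta$. By Lemma \ref{squares}, $\Theta$ and all $\sigma_i$ are then constant. By Theorem \ref{main3}(iii), $k=1$ and $|C_1|=1$. Conversely, if $k=1$ and $|C_1|=1$, there are no forks, and $\delta$ is a common denominator.
\end{proof}

\begin{example}
Let $\Gamma$ have two sinks $s_1,s_2$ and $p$ further vertices, the $i$th of which has an edge of weight $x_i$ to $s_1$ and an edge of weight $y_i$ to $s_2$. All transient vertices are forks, so $\Delta$ is irreducible and is the least common denominator.

For $p=1$, with fork $a$, the four pairs of forests give $\Delta=2x_1^2+2x_1y_1+2y_1^2$. Theorem \ref{main1} gives $\G(a,a)=(x_1+y_1)/\Delta$ and $\G(s_1,a)=-x_1/\Delta$. This agrees with the direct computation, since $L$ has the single nonzero row $(x_1+y_1,-x_1,-y_1)$.

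For $p=3$, the coefficient of $x_1^2x_2^2x_3^2$ in $\Delta$ is $4$, while that of $x_1y_1x_2y_2x_3y_3$ is
\[
\sum_{j=0}^3\binom3j\det\begin{pmatrix}1&j\\3-j&1\end{pmatrix}=-4.
\]
So, unlike in the strongly connected case, the reduced denominator can have coefficients of both signs.
\end{example}

\section{Extremal Green's functions and hitting times}\label{applications}

In this section all edges have weight $1$ and $n\ge2$. Let $\Lambda_n$ be the digraph on $a_1,\dots,a_n$ in which $a_n$ is a sink and, for $i<n$, the out-neighbors of $a_i$ are $a_1,\dots,a_{i-1}$ and $a_{i+1}$. With the edge $(a_n,a_1)$ added, it is a digraph studied by Aksoy, Chung and Peng \cite{ACP}.

\begin{theorem}\label{maxgreen}
Every digraph on $n$ vertices satisfies $|\G(u,v)|\le (n-1)!/2$ for all $u,v$. Up to isomorphism, $\Lambda_n$ is the only digraph in which some entry attains this bound.
\end{theorem}

\begin{proof}
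Put $t_1=1$ and $t_i=i!/2$ for $i\ge2$. Then $t_i=\sum_{j<i}jt_j$ for $i\ge2$.

Suppose first that all $k$ closed classes are sinks. If $v$ is a sink, then $\G e_v=0$ by Theorem \ref{main1}. Otherwise let $g(a)$ be the expected number of visits to $v$ by the simple random walk that starts at $a$ and stops at a sink, divided by the out-degree of $v$. Then $g\ge0$, $g$ vanishes on the sinks, and $Lg=e_v$. Hence $\G e_v=L^+Lg$ is the orthogonal projection of $g$ onto $(\ker L)^\perp$.

List the vertices so that $g(a_1)\ge\dots\ge g(a_n)$, with the sinks last, and put $\gamma_i=g(a_i)-g(a_{i+1})$. Suppose $\gamma_i>0$. The level set $\{a:g(a)=g(a_i)\}$ contains no sink, so one of its vertices $a$ has an out-neighbor outside it. Since $(Lg)(a)\ge0$, this vertex has an out-neighbor at which $g$ is smaller. The equation $Lg=e_v$ at $a$ therefore gives
\begin{equation}\label{gap}
\gamma_i\le\one_{a=v}+\sum_{j<i}\big(g(a_j)-g(a_i)\big)=\one_{a=v}+\sum_{j<i}j\gamma_j.
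\end{equation}
For the first positive gap the sum is zero, so $a=v$ and $\gamma_i\le1$. For all later gaps we then have $a\ne v$. By induction, $\gamma_i\le t_i$ for all $i$.

If $k=1$, then $\G e_v$ is $g$ minus its mean. Its smallest and largest entries are
\[
-\frac1n\sum_{i<n}i\gamma_i\qquad\text{and}\qquad\frac1n\sum_{i<n}(n-i)\gamma_i.
\]
As $t_i$ is nondecreasing, $\sum_{i<n}(n-i)t_i\le\sum_{i<n}it_i=n!/2$, which proves the bound. Equality requires $\gamma_i=t_i$ for all $i$. Then the values of $g$ are distinct, $v=a_1$, and \eqref{gap} is an equality at each $a_i$, $i<n$. This forces the out-neighbors of $a_i$ to be $a_1,\dots,a_{i-1},a_{i+1}$, so $\Gamma=\Lambda_n$. Conversely, on $\Lambda_n$ the function with gaps $t_i$ solves $Lg=e_{a_1}$, and so $\G(a_n,a_1)=-(n-1)!/2$.

If $k\ge2$, then $n\ge3$ and $0\le g\le t_1+\dots+t_{n-2}\le(n-2)!$. The constant functions lie in $\ker L$, so
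\[
\|\G e_v\|\le\big\|g-\tfrac12(n-2)!\,\one\big\|\le\tfrac12\sqrt n\,(n-2)!<\tfrac12(n-1)!.
\]

For an arbitrary digraph the bound now follows from Corollary \ref{average}. Equality requires $k=1$, and also that for every $w\in C_1$ the digraph $\Gamma_{\{w\}}$ is a copy of $\Lambda_n$ with $a_1=v$ and $a_n=w$. In particular $v\notin C_1$. In $\Lambda_n$ every vertex except the sink can reach $a_1$, whereas no vertex of $C_1$ can reach $v$. So $|C_1|=1$ and $\Gamma$ is a copy of $\Lambda_n$.
\end{proof}

The comparison of gaps also applies to the hitting time $H(u,v)$, the expected number of steps that the simple random walk from $u$ needs to reach $v$. For undirected graphs its maximum was found by Brightwell and Winkler \cite{BW}. For digraphs, Chung and Zeng \cite[Section 4]{CZ} placed the maximum between $\max_i i^{n-i}$ and $n^n$, taking the lower bound from the digraph of \cite{ACP}. That digraph is in fact extremal.

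\begin{theorem}\label{maxhit}
In a strongly connected digraph $\Gamma$ on $n$ vertices,
\[
H(u,v)\le\sum_{i=1}^{n-1}\lfloor(e-1)\,i!\rfloor=(e-1+o(1))\,(n-1)!.
\]
Equality holds if and only if $\Gamma_{\{v\}}$ is a copy of $\Lambda_n$ with $u=a_1$ and $v=a_n$.
\end{theorem}

\begin{proof}
Let $g=H(\cdot,v)$, with $g(v)=0$. Order the vertices and define the gaps $\gamma_i$ as before, so that $a_n=v$. Conditioning on the first step gives, for $i<n$,
\[
\sum_{j:\,(a_i,a_j)\in E}\big(g(a_i)-g(a_j)-1\big)=0.
\]
The terms with $j<i$ are negative, so there is a term with $j>i$. Every such term is at least $\gamma_i-1$. If $\gamma_i\ge1$, it follows that $\gamma_i-1\le\sum_{j<i}(g(a_j)-g(a_i)+1)$, that is,
\begin{equation}\label{hitgap}
\gamma_i\le i+\sum_{j<i}j\gamma_j.
\end{equation}
This inequality is trivial if $\gamma_i<1$. Hence $\gamma_i\le h_i$, where $h_i=i+\sum_{j<i}jh_j$. We have $h_1=1$ and $h_{i+1}=(i+1)h_i+1$, so
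\[
h_i=i!\sum_{j=1}^i\frac1{j!}=\lfloor(e-1)\,i!\rfloor .
\]
The bound follows from $H(u,v)\le g(a_1)=\sum_i\gamma_i$.

Equality holds exactly when $u=a_1$ and \eqref{hitgap} is an equality for every $i$. In that case all gaps are at least $1$, and the derivation of \eqref{hitgap} shows that the out-neighbors of $a_i$ are $a_1,\dots,a_{i-1},a_{i+1}$. Conversely, for these out-neighbors the function with gaps $h_i$ that vanishes at $a_n$ solves the first-step equations, and so it equals $H(\cdot,a_n)$.
\end{proof}

\end{document}
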